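\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\poly}{K\langle\Gamma\rangle}
\newcommand{\rat}{K^{\mathrm{rat}}\langle\!\langle\Gamma\rangle\!\rangle}
\newcommand{\dom}{\preccurlyeq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Rat}{Rat}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent{\bf proof.}}{\hspace*{\fill}$\square$\par\medskip}

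\begin{document}
\title{Deciding Unambiguity and Sequentiality of Transducers,
with and without Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study transducers as automata whose weights are sets, or linear
combinations, of output words. Our main theorem concerns arbitrary
transducers with multiplicities in a number field: one can decide whether
such a transducer has an unambiguous equivalent, and whether it has a
sequential one. The proof computes the linear hull of a monoid of matrices
over the free skew field. Without multiplicities, both questions are shown
to be decidable for finitely ambiguous transducers, and undecidable for
linearly ambiguous ones, even with a single output letter.
\end{abstract}

\section{Introduction}

A {\em transducer} is a finite automaton that reads a word over an alphabet
$\Sigma$ and writes words over an alphabet $\Gamma$. It can be regarded as a
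weighted automaton over $\Sigma$ in two ways. A {\em Boolean} transducer
maps an input to the set of its outputs, and its weights are rational
languages. A transducer {\em with multiplicities} maps an input to a linear
combination of outputs, and its weights are polynomials or rational series
in noncommuting variables. The first kind describes rational relations. The
second counts computations, or assigns probabilities to them as in speech
processing~\cite{Mo}.

Equivalence is undecidable for Boolean transducers~\cite{FR}, even with one
output letter~\cite{Ib}. It is decidable for finite-valued ones~\cite{We}.
Harju and Karhum\"aki proved that it is also decidable with multiplicities,
by embedding the weights in a skew field~\cite{HK}.

The {\em sequentiality} problem asks whether a weighted automaton has an
equivalent that is deterministic in its input. The {\em unambiguity} problem
asks for an equivalent with at most one successful path for each input.
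Klimann, Lombardy, Mairesse and Prieur solved both for finitely ambiguous
max-plus automata~\cite{KLMP}, and named two cases as open: general max-plus
automata and general transducers. For integer weights the first has been
settled by Almagor, Arbel and Sheinvald~\cite{AAS1,AAS2}. Over a number
field, both problems were solved by Bell and Smertnig~\cite{BS21,BS23}, in
answer to a question of Lombardy and Sakarovitch~\cite{LS}. Over $\Q$ they
are now known to be solvable in polynomial space~\cite{GLSW}. In all these
results the weights commute.

For transducers, Choffrut decided sequentiality in the functional
case~\cite{Ch}. His theorem has been extended to sequential transducers with
several final outputs~\cite{AM} and to finite unions of sequential
functions~\cite{JF}. In these extensions, each transition of the resulting
machines still writes a single word. We consider the problem as it is posed
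in~\cite{KLMP}, where a transition may carry any element of the semiring.

We prove that unambiguity and sequentiality are decidable for {\em all}
transducers with multiplicities in a number field (Theorem~\ref{th-main}).
This contains the decidability results of Bell and Smertnig, where $\Gamma$
is empty, and of Choffrut, where each input has one output word. For Boolean
transducers that write one word on each arc, we prove that both problems are
decidable under finite ambiguity, and so for all finite-valued relations
(Theorem~\ref{th-fin}). This is the counterpart for transducers of the
theorem of~\cite{KLMP}. To our knowledge both results are new. They cannot
be extended to Boolean transducers of linear ambiguity
(Theorem~\ref{th-undec}). Undecidability of the unrestricted Boolean problem
is in the line of~\cite{FR,Ib}, see also the survey~\cite{LS}, and we claim
no novelty for it. The role of Theorem~\ref{th-undec} is to locate the
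boundary.

Like Bell and Smertnig, we compute a {\em linear hull}, the least finite
union of subspaces that contains all reachable vectors. Over a field this is
done by computing a closure of the transition monoid, following the work on
Zariski closures in~\cite{DJK,HOPW}. Those methods use eigenvalues, exterior
powers and a Noetherian topology on matrices, none of which we have over a
skew field. We keep from~\cite{HOPW} the induction on the generic rank, but
run it in a preorder defined by rank conditions, without any chain
condition. The argument is not effective. It shows that the hull is spanned
by finitely many sets of a special form, and these sets can be enumerated by
evaluating the output letters on matrices modulo a prime. We obtain no
complexity bound.

\section{Preliminaries}

\subsection{Automata, ambiguity and sequentiality}

An {\em automaton} over a semiring is a triple $(\alpha,\mu,\beta)$ made of
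a row vector, a morphism $\mu$ from $\Sigma^*$ to square matrices, and a
column vector. It {\em recognizes} the series $S(w)=\alpha\mu(w)\beta$. The
nonzero entries of $\alpha$, of the $\mu(a)$ for $a\in\Sigma$, and of
$\beta$ are the weights of the {\em ingoing arcs}, the {\em transitions} and
the {\em outgoing arcs}. A path is {\em initial} if it starts with an
ingoing arc and ends in a state, {\em final} if it starts in a state and
ends with an outgoing arc, and {\em successful} if it has both kinds of arc.
The automaton is {\em trim} if every state lies on a successful path.

An automaton is {\em sequential} if it has at most one ingoing arc, and at
most one transition for each origin and letter. It is {\em unambiguous},
{\em finitely ambiguous} or {\em linearly ambiguous} if the number of
successful paths labelled $w$ is at most $1$, is bounded, or is $O(|w|+1)$.
A series is called sequential, unambiguous or finitely ambiguous if some
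automaton of that kind, over the same semiring, recognizes it.

The {\em transition monoid} of an automaton is the finite monoid of the
relations that words induce on its states.

\begin{lem}\label{lem-idem}
In a trim unambiguous automaton, let $v,v',v''$ have the same idempotent
image in the transition monoid. If
$p\xrightarrow{v}q\xrightarrow{v'}q'\xrightarrow{v''}r$, then $q=q'$. If
$p\xrightarrow{v}q\xrightarrow{v}r$, then $q\xrightarrow{v}q$.
\end{lem}

\begin{pf}
The idempotent relation contains $(p,r)$, so it contains $(p,s)$, $(s,s)$
and $(s,r)$ for some state $s$. There is at most one path from $p$ to $r$
with a given label. Hence $q=q'=s$ in the first case and $q=s$ in the
second.
\end{pf}

\subsection{Transducers}

A {\em Boolean transducer} is an automaton over $\Rat\Gamma^*$, with union
and concatenation as operations. It is a {\em word transducer} if the weight
of each arc is a single word.

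Let $K$ be a number field. Throughout, $R$ denotes either the ring $\poly$
of noncommutative polynomials or the ring $\rat$ of rational series. A {\em
transducer with multiplicities} is an automaton over $R$. By the
Kleene--Sch\"utzenberger theorem, the second ring covers all two-tape
automata with weights in $K$ that have no circuit empty on both tapes.

\subsection{The free field}\label{sec-free}

Consider expressions built from $K$ and $\Gamma$ with sums, products and
inverses. A {\em point of size $d$} assigns a matrix of $K^{d\times d}$ to
each letter of $\Gamma$. An expression is {\em defined} at a point if all
the matrices to be inverted are invertible. Keep the expressions that are
defined somewhere, and identify two of them if they agree wherever both are
defined. We use the following results.
\begin{itemize}
\item[(F1)] The classes of expressions form a skew field $D$, the {\em free
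field}. It contains $\poly$ and $\rat$, and it is the universal field of
fractions of $\poly$ (Amitsur~\cite{Am}; see~\cite[\S2]{KV}).
\item[(F2)] Equality in $D$ is decidable (Cohn~\cite{Co73}; see
also~\cite{GGOW}). So Gaussian elimination over $D$ is effective.
\item[(F3)] A matrix over $\poly$ of rank $r$ over $D$ is the product of two
matrices over $\poly$, with $r$ columns and $r$ rows respectively
(Cohn~\cite[Ch.~7]{Co06}).
\end{itemize}
Rows form left vector spaces over $D$ and columns form right ones. The rank
over $D$ is written $\rk$. It satisfies the Frobenius inequality
\begin{equation}\label{eq-frob}
\rk(xyz)\geq \rk(xy)+\rk(yz)-\rk(y).
\end{equation}

An element of $D$ is defined at a point $P$ if one of its expressions is.
These elements form a ring, on which evaluation at $P$ is a morphism. The
points of size $d$ at which an element is defined form a Zariski open set.
An element defined at $P$ is also defined at the direct sum $P^{\oplus d'}$
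of $d'$ copies of $P$. It follows that finitely many elements are always
defined at some common point.

\begin{lem}\label{lem-spec}
Let $X$ be a matrix over $D$.
\\$i)$ There is a finite subset of $D$ such that, at each point $P$ of size
$d$ where all its elements are defined, $X(P)$ is defined and has rank
$d\rk X$.
\\$ii)$ At each point $P$ of size $d$ where $X$ is defined, $X(P)$ has rank
at most $d\rk X$.
\end{lem}

\begin{pf}
$i)$ Write $X=UJV$ with $U,V$ invertible and $J$ diagonal with entries $0$
and $1$. Take the entries of $U^{\pm1}$ and $V^{\pm1}$.

$ii)$ Let the elements of $i)$ be defined at a point of size $d'$. Then $X$
has rank $dd'\rk X$ on a dense open set of points of size $dd'$. By
semicontinuity its rank at $P^{\oplus d'}$ is no larger.
\end{pf}

\section{Hierarchy of Series}\label{sec-hier}

We first illustrate the classes of series, and then show that they cannot be
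recognized among Boolean transducers.

\subsection{The role of multiplicities and of noncommutativity}

The Boolean series $a^n\mapsto\{1,x,\dots,x^n\}=\{1,x\}^n$ is sequential.
With multiplicities, $S(a^n)=1+x+\dots+x^n$ is not even unambiguous. Indeed,
iterating a circuit of length $p$ in a long path would give
$S(a^n)S(a^{n+2p})=S(a^{n+p})^2$, which is false.

Next, let $S(a^nb)=x(1+yx)^n$ and $S(a^nc)=(1+xy)^n$, with $S$ zero
elsewhere. This series is sequential, because $x(1+yx)^n=(1+xy)^nx$. Let
$S'$ be the same series, except that $S'(a^nc)=(1+yx)^n$. It is unambiguous.
It is not sequential, since $S'(a^nc)^{-1}S'(a^nb)$ takes infinitely many
values: $x$ commutes with no positive power of $1+yx$. Yet $S$ and $S'$
coincide if $x$ and $y$ are allowed to commute.

\subsection{Linearly ambiguous Boolean transducers}

Here $\Gamma$ has one letter, and we identify $\Gamma^*$ with $(\N,+)$. A
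{\em $p$-progression} is a set $\{s,s+p,\dots,s+tp\}$ with $t\geq0$.

\begin{lem}\label{lem-prog}
Let $S$ be a finitely ambiguous series over $\Rat\N$ whose values are finite
sets. There are $p,C\geq1$ such that each $S(w)$ is a union of at most $C$
$p$-progressions.
\end{lem}

\begin{pf}
Take a trim finitely ambiguous automaton for $S$. Its weights are finite.
Let $p$ be a common multiple of the positive differences between two
elements of the same weight. Let $X$ be a weight with minimum $a$ and
maximum $b>a$, and write $tX$ for the sum of $t$ copies of $X$. In a sum,
$b-a$ copies of $x\in X$ can be replaced by $b-x$ copies of $a$ and $x-a$
copies of $b$. So $tX=t_0X+(t-t_0)\{a,b\}$ for $t\geq t_0=|X|(b-a)$.

The last summand is a union of at most $p$ $p$-progressions. Hence $tX$ is a
union of a bounded number of $p$-progressions, and this is also true when
$X$ is a singleton. The sum of two $p$-progressions is a $p$-progression.
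The weight of a path is a sum of sets $t_XX$, where $X$ ranges over the
finitely many weights, and $S(w)$ is the union of boundedly many such sums.
\end{pf}

\begin{thm}\label{th-undec}
From a two-counter machine one can construct a linearly ambiguous word
transducer with one output letter, whose series is sequential if the machine
does not halt, and is not finitely ambiguous if it halts. In particular,
unambiguity and sequentiality are undecidable for these transducers.
\end{thm}

\begin{pf}
Write a step of the machine as $\rho\,b^ic^j$, where $i,j$ are the counters.
The letter $\rho$ gives the instruction, the outcome of the zero tests, and
the resulting increments in $\{-1,0,1\}$; a zero counter is never
decremented. A {\em block} is a word whose last letter is its only $\$$. It
is {\em well formed} if it is a sequence of steps followed by $\$$, leading
from the initial configuration to the halting instruction, with correctly
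chained instructions and correct zero tests. This is a rational condition. A
{\em record} is a well formed block in which the counters are also correctly
updated. A record exists if and only if the machine halts.

We build an automaton $\cE$ with additive weights in $\{-1,0,1\}$ on its
transitions. On a block that is not well formed, it has one successful path,
of weight $0$. On a well formed block, it chooses two consecutive steps
$\rho\,b^ic^j$ and $\rho'b^{i'}c^{j'}$, and one counter, say the first. Let
$\eta$ be the increment of that counter in $\rho$. The automaton marks
$i+\eta$ letters of the first step: its letters $b$, together with $\rho$ if
$\eta=1$, and without the first $b$ if $\eta=-1$. It marks the $i'$ letters
$b$ of the second step. It then chooses one marked letter. It gives weight
$1$ to the marked letters that precede the chosen one in the same step, and
weight $-1$ to all marked letters of the other step. Total weight $0$ is
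possible exactly when $i+\eta\neq i'$. Thus $\cE$ has at most $4|x|$
successful paths on a block $x$, and one of them has weight $0$ if and only
if $x$ is not a record.

Cut an input $w$ of length $n$ after each $\$$. The transducer has three
kinds of successful paths on $w$.
\begin{itemize}
\item[--] For each $s\in[0,n]$ that is not the position of a $\$$, one path
writes $1$ on the first $s$ letters and then $0$. Its output is $s$.
\item[--] For each $s\in[1,n]$, one path writes $2$ on the first $s$ letters
and then $1$. Its output is $n+s$.
\item[--] For each block of $w$, ending at position $s$, and each successful
path of $\cE$ on it, of weight $d$, one path writes $1$ on each letter
before the block, $1$ plus the weight in $\cE$ on each letter inside it, and
then $0$. Its output is $s+d$.
\end{itemize}
The ambiguity is linear and $S(w)\subseteq[0,2n]$. If there is no record,
then $S(w)=[0,2n]$. This series is recognized by one state with loops of
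weight $\{0,1,2\}$.

Suppose that $x$ is a record and that $S$ is finitely ambiguous. Take $p,C$
from Lemma~\ref{lem-prog}, take $L>\max(p,|x|)$, and let
$w=(x\,b^L\$)^{C+1}$. Let $s$ be the last position of one of the copies of
$x$. Paths of the third kind give, for each block $b^L\$$, only its last
position. For a copy of $x$ they give numbers at distance between $1$ and
$|x|$ from its last position. So $s\notin S(w)$, whereas $s+p\in S(w)$. In
any decomposition of $S(w)$, each of these $C+1$ numbers $s+p$ starts a
$p$-progression. This is a contradiction.
\end{pf}

\subsection{Unambiguous Boolean transducers with sets as weights}

It also matters that the arcs of the given transducer carry single words.
One cannot decide whether two substitutions $\varphi,\psi$, with finite
nonempty images, agree on every word of a rational language
$L$~\cite{KL}. For $u\in L$, $t\geq0$ and new letters $\#,c,d$, put
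$S(u\#^tc)=\varphi(u)\#^t$ and $S(u\#^td)=\psi(u)\#^t$. This series is
recognized by an unambiguous automaton with finite sets as weights. It is
sequential if the substitutions agree on $L$. Conversely, if it is
sequential, the two values have the form $YZ$ and $YZ'$, where $Z,Z'$ belong
to a fixed finite family of finite sets. For large $t$ these sets lie in
$\#^*$, and erasing $\#$ gives $\varphi(u)=\psi(u)$. So sequentiality is
undecidable for such automata.

\section{From Finitely Ambiguous Transducers to an Automaton of Delays}
\label{sec-fin}

Let $S\neq0$ be recognized by a finitely ambiguous word transducer. By the
construction of~\cite[\S4]{KLMP}, which applies to every idempotent
semiring, $S$ is effectively the union of $k$ unambiguous word transducers
with the same support. Let $\cP$ be the trim part of their product, and $Q$
its set of states. It is unambiguous, and each arc $\tau$ carries words
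$o_1(\tau),\dots,o_k(\tau)$, of length at most some $m\geq1$. If $\pi$ is
the successful path labelled $w$, then $S(w)=\{o_1(\pi),\dots,o_k(\pi)\}$.

We shall build from $\cP$ a finite automaton $\cG$ that lists all
factorizations of the sets $S(w)$ with small delay. Its weights are finite
subsets of the free group $F$ on $\Gamma$. The first lemma removes the
inverses afterwards. The second bounds the lengths of outputs. Put
$\Delta=(|Q|^2+1)m$.

\begin{lem}\label{lem-pos}
Consider a trim automaton whose weights are finite subsets of $F$, in which
every successful path has its weight in $\Gamma^*$. One can change its
weights into finite subsets of $\Gamma^*$ without changing the weight of any
successful path.
\end{lem}

\begin{pf}
Write $x\leq y$ if $x^{-1}y\in\Gamma^*$. For a state $q$, let $E_q$ consist
of the inverses of the elements in the weights of initial paths to $q$. Let
$E'_q$ consist of the elements in the weights of final paths from $q$. For
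$x\in E_q$ and $y\in E_q'$ we have $x\leq y$, and the chain
$[x,y]=\{g\mid x\leq g\leq y\}$ is the geodesic from $x$ to $y$ in the
Cayley tree of $F$.

Two such geodesics $[x,y]$ and $[x',y']$ meet. Otherwise $[x,y']$ and
$[x',y]$ would cross an edge in opposite directions, although both spell
positive words. By the Helly property of subtrees, and since geodesics are
finite, all of them have a common vertex. Let $g_q$ be the least one.

Let $z$ belong to the weight of a transition from $p$ to $q$. Then
$z^{-1}E_p\subseteq E_q$ and $zE'_q\subseteq E'_p$. So $zg_q$ is above $E_p$,
and it lies with $g_p$ on a chain $[x,zy]$ with $x\in E_p$, $y\in E'_q$. If
$zg_q<g_p$, then $zg_q$ is also below $E'_p$, against the choice of $g_p$.
Hence $g_p^{-1}zg_q\in\Gamma^*$. Replace the weight $X$ of a transition from
$p$ to $q$ by $g_p^{-1}Xg_q$, that of an ingoing arc to $q$ by $Xg_q$, and
that of an outgoing arc from $p$ by $g_p^{-1}X$.
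\end{pf}

\begin{lem}\label{lem-lag}
Let $\cU$ be a trim unambiguous Boolean transducer recognizing $S$.
\\$i)$ The weights of $\cU$ are finite, and the weight of each circuit is a
single word.
\\$ii)$ For an initial path $\pi$ of $\cP$, the lengths $|o_j(\pi)|$ differ
by at most $\Delta$. So do the lengths of the words in the weight of an
initial path of $\cU$.
\\$iii)$ If $\cU$ is sequential, the lengths $|o_j(\pi)|$ differ by at most
$\Delta$ when $j$ varies and $\pi$ ranges over all initial paths of $\cP$
with a given label.
\end{lem}

\begin{pf}
$i)$ We have $|S(w)|\leq k$. If $x\neq y$, the $t+1$ words $x^iy^{t-i}$ are
distinct, so $x$ and $y$ cannot both belong to the weight of a circuit.

$ii)$ An arc of $\cU$ with several words lies on no circuit, so it occurs at
most once in a path. The lengths in $S(w)$ therefore differ by a bounded
amount. By iteration, all outputs of a circuit of $\cP$ have the same
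length. Deleting circuits gives the bound $\Delta$ for initial and for
successful paths of $\cP$. For an initial path of $\cU$, complete it into a
successful one.

$iii)$ Let $\pi$ have label $u$, and complete it with fewer than $|Q|$
transitions. This shows that $|o_j(\pi)|$ is within a constant of the
lengths in the weight of the initial path of $\cU$ labelled $u$. So the
differences in $iii)$ are bounded. Now iterate and delete circuits as in
$ii)$, in the accessible part of $\cP\times\cP$.
\end{pf}

By Ramsey's theorem we can compute $\varrho\geq4$ with the following
property. Among any $\varrho$ positions of a word, some four delimit three
consecutive factors with the same idempotent image in the transition monoid
of $\cP$. Put
\[
L=2\varrho(2\Delta+m)+2m,\qquad N=2L+2\Delta,
\]
and let $F_N$ be the set of elements of $F$ of reduced length at most $N$.

\paragraph*{States.} A state of $\cG$ is a pair $(P,T)$. Here $P\subseteq Q$
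is a nonempty set reached in the subset construction of $\cP$. The set $T$
is a nonempty set of {\em tables}, that is, of partial maps from
$P\times\{1,\dots,k\}$ to $F_N$. In the formulas below, an entry of a table
is undefined if it uses an undefined entry or falls outside $F_N$. The
letter $X$ ranges over the nonempty subsets of $F_N$.

\paragraph*{Ingoing arcs.} For each $X$, an arc of weight $X$ enters
$(I,\{\delta_x\mid x\in X\})$. Here $I$ is the set of initial states of
$\cP$, and $\delta_x(q,j)=x^{-1}o_j(\to q)$.

\paragraph*{Transitions.} Suppose that the set $Pa$ of $a$-successors of $P$
is nonempty. Each $q\in Pa$ has exactly one $a$-predecessor $p\in P$. For
each $X$, a transition of label $a$ and weight $X$ goes from $(P,T)$ to
$(Pa,\{\delta^{a,x}\mid\delta\in T,\,x\in X\})$, where
\[
\delta^{a,x}(q,j)=x^{-1}\,\delta(p,j)\,o_j(p\xrightarrow{a}q).
\]

\paragraph*{Outgoing arcs.} Suppose that $P$ contains a final state $p$,
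necessarily unique. An arc of weight $X$ leaves $(P,T)$ if the equality
$x=\delta(p,j)\,o_j(p\to)$ holds for some $j$ whenever
$(\delta,x)\in T\times X$, and holds for some $(\delta,x)\in T\times X$
whenever $1\leq j\leq k$.

\medskip

When an automaton is extracted from $\cG$, only one arc is kept among those
with the same ends and the same label.

\begin{lem}\label{lem-sound}
Every successful path of $\cG$ labelled $w$ has weight $S(w)$.
\end{lem}

\begin{pf}
Consider an initial path labelled $u$, with arcs of weights $X_0,\dots,X_l$,
ending in $(P,T)$. Each choice of elements $x_i\in X_i$ determines a table
$\delta\in T$, and every table of $T$ arises in this way. By induction,
$\delta(q,j)=(x_0\cdots x_l)^{-1}o_j(\pi_q)$ whenever it is defined, where
$\pi_q$ is the initial path of $\cP$ to $q$ labelled $u$. The two conditions
on outgoing arcs now give the two inclusions.
\end{pf}

Call a set $W$ of states of $\cG$ {\em stable} if it contains an initial
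state and each $(P,T)\in W$ satisfies two conditions. It is final if $P$
contains a final state, and it has an $a$-transition into $W$ whenever
$Pa\neq\varnothing$.

\begin{prop}\label{prop-fin}
The series $S$ is unambiguous if and only if every word of its support
labels a successful path of $\cG$. It is sequential if and only if $\cG$ has
a stable set.
\end{prop}

The proof of necessity inserts long powers of idempotent factors in the
input, a device used for delay games and for uniformization
in~\cite{HKT,FJLW}. We then remove these powers by computing in $F$.

\medskip

\begin{pf}
Suppose that $\cG$ accepts the support of $S$. From its Sch\"utzenberger
covering, extract an unambiguous automaton with the same
support~\cite[\S4]{KLMP}. Its successful paths project to successful paths
of $\cG$. Similarly, a stable set yields a sequential subautomaton that
accepts the support. In both cases Lemmas~\ref{lem-sound} and~\ref{lem-pos}
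conclude.

Conversely, let $\cU$ be trim, unambiguous and recognize $S$. We call the
case where $\cU$ is sequential the {\em sequential case}. Fix $w$ in the
support, with successful path $\pi$ in $\cP$. We construct a successful path
of $\cG$ labelled $w$.

\medskip
\noindent$\bullet$ {\em Cutting the input.} For a prefix $u$ of $w$, let
$\pi_u$ be the initial part of $\pi$ labelled $u$, and let
$\ell(u)=\max_j|o_j(\pi_u)|$. In the sequential case, take instead the
maximum over all initial paths labelled $u$. By Lemma~\ref{lem-lag},
\[
\ell(u)-\Delta\leq|o_j(\pi_u)|\leq\ell(u),\qquad \ell(ua)\leq\ell(u)+m .
\]
The empty prefix is a {\em tick}. After a tick $u$, the next tick is the
shortest longer prefix $u'$ with $\ell(u')>\ell(u)+\Delta$, if there is one.
Between two consecutive ticks, each output of $\pi$ has length between $1$
and $2\Delta+m$. The upper bound also holds for the transitions after the
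last tick.

Split the ticks into consecutive groups of $\varrho$, and let $h$ be the
number of complete groups. In the $i$-th group, choose the lexicographically
first four ticks given by Ramsey's theorem. Let $v_i$ be the middle one of
the three factors. Its end is the $i$-th {\em cut}. The last tick of the
group is the $i$-th {\em decision point}. By Lemma~\ref{lem-idem}, the part
of $\pi$ on $v_i$ is a circuit $\theta_i$, and its outputs are nonempty.

The cuts factor $w$ as $u_1\cdots u_{h+1}$. Let $f_{j,i}$ be the $j$-th
output of $\pi$ on $u_i$, including the ingoing arc if $i=1$ and the
outgoing arc if $i=h+1$. Then $|f_{j,i}|\leq L$.

\medskip
\noindent$\bullet$ {\em Inserting powers.} Fix $\omega\geq1$ such that all
$\omega$-th powers are idempotent in the transition monoid of $\cU$, and put
$g_{j,i}=o_j(\theta_i)^\omega$. Consider the successful path of $\cU$
labelled $u_1v_1^{2\omega}u_2\cdots u_hv_h^{2\omega}u_{h+1}$. Split it in
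the middle of each $v_i^{2\omega}$, and let $Y_1,\dots,Y_{h+1}$ be the
weights of the pieces. By Lemmas~\ref{lem-idem} and~\ref{lem-lag}, at the
$i$-th splitting point there is a circuit labelled $v_i^\omega$ whose weight
is a word $z_i$. Iterating circuits in both automata gives, for all
$t\in\N^h$,
\begin{multline}\label{eq-sets}
\{y_1z_1^{t_1}\cdots y_hz_h^{t_h}y_{h+1}\mid y_i\in Y_i\}\\
=\{f_{j,1}g_{j,1}^{t_1+2}\cdots f_{j,h}g_{j,h}^{t_h+2}f_{j,h+1}
\mid 1\leq j\leq k\}.
\end{multline}

Say that $y=(y_1,\dots,y_{h+1})$ {\em matches} $j$ if the two corresponding
products are equal in $F$ for all $t\in\Z^h$. The Magnus embedding, which
maps each letter $x$ to $1+x$, turns these products into power series whose
coefficients are polynomials in $t$. So if $y$ does not match $j$, the
products agree only within the zero set of a nonzero polynomial. Finitely
many such sets do not cover $\N^h$. Hence~(\ref{eq-sets}) implies that every
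$y$ matches some $j$, and that every $j$ is matched by some $y$.

\medskip
\noindent$\bullet$ {\em Bounding the delays.} Let $y$ match $j$. For
$1\leq i\leq h$ put
\[
d_i=(y_1z_1^{t_1}\cdots y_iz_i^{t_i})^{-1}\,
f_{j,1}g_{j,1}^{t_1+2}\cdots f_{j,i}g_{j,i}^{t_i+2}.
\]
By the matching identity, $d_i$ can also be written in terms of
$t_{i+1},\dots,t_h$ only. It is therefore independent of $t$. Put
$d_0=d_{h+1}=z_{h+1}=1$. Taking $t=(-2,\dots,-2)$ gives
\begin{equation}\label{eq-rec}
y_iz_i^{-2}d_i=d_{i-1}f_{j,i}\qquad(1\leq i\leq h+1).
\end{equation}

Fix $1\leq i\leq h$, and let $a=y_1\cdots y_i$ and
$b=f_{j,1}g_{j,1}^2\cdots f_{j,i}g_{j,i}^2$. Then
$az_i^{t_i}d_i=bg_{j,i}^{t_i}$ for all $t_i$, so $|z_i|=|g_{j,i}|>0$. For
$s=q|z_i|+r$ with $q\in\Z$ and $0\leq r<|z_i|$, let $\zeta_i(s)$ be $z_i^q$
followed by the first $r$ letters of $z_i$. The element
$\zeta_i(s)^{-1}\zeta_i(s')$ has length $|s-s'|$.

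For $t_i\geq0$, the words $az_i^{t_i}$ and $bg_{j,i}^{t_i}$ are prefixes of
a common word. So the infinite words $az_iz_i\cdots$ and
$bg_{j,i}g_{j,i}\cdots$ are equal. For large $t_i$ it follows that
$bg_{j,i}^{t_i}=az_i^{t_i}\zeta_i(|b|-|a|)$, that is,
$d_i=\zeta_i(|b|-|a|)$.

The word $b$ is an output of an initial path of $\cP$ labelled
$u_1v_1^{2\omega}\cdots u_iv_i^{2\omega}$, and this path does not depend on
$(y,j)$. Let $b_i^*$ be the largest length of an output of this path. In the
sequential case, take the maximum over all initial paths with this label.
Let $a_i^*$ be the largest length in $Y_1\cdots Y_i$. Put
$c_i=\zeta_i(b_i^*-a_i^*)$ and $c_0=c_{h+1}=1$. These elements do not depend
on $(y,j)$. By Lemma~\ref{lem-lag}, $\varepsilon_i=c_i^{-1}d_i$ has length
at most $\Delta$.

Define $X_i=c_{i-1}^{-1}Y_iz_i^{-2}c_i$, and let $x_i\in X_i$ be the element
that corresponds to $y_i$. Equation~(\ref{eq-rec}) becomes
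$x_i\varepsilon_i=\varepsilon_{i-1}f_{j,i}$. Since every $y$ matches some
$j$, we get $X_i\subseteq F_N$. Moreover
\begin{equation}\label{eq-delay}
(x_1\cdots x_i)^{-1}f_{j,1}\cdots f_{j,i}=\varepsilon_i .
\end{equation}

\medskip
\noindent$\bullet$ {\em The path in $\cG$.} Read $w$ in $\cG$, taking the
weight $X_i$ on the transition that arrives at the $i$-th decision point,
and the weight $\{1\}$ on the ingoing arc and on all other transitions. Let
$y$ match $j$. Follow the table determined by $x_1,x_2,\dots$, and its entry
at $j$ and at the current state of $\pi$. When exactly $i$ decision points
have been reached, (\ref{eq-delay}) shows that this entry is $\varepsilon_i$
followed by a prefix of $f_{j,i+1}f_{j,i+2}$, where $f_{j,h+2}=1$. Its length
is at most $\Delta+2L\leq N$, so it stays defined. At the end, its product
with the $j$-th word on the outgoing arc of $\pi$ is
$\varepsilon_hf_{j,h+1}=x_{h+1}$. Every $y$ matches some $j$ and every $j$ is
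matched. So the last state has an outgoing arc of weight $X_{h+1}$.

In the sequential case, $\ell(u)$ depends only on $u$. For $i\leq h$, the
data $u_i,v_i,Y_i,z_i,c_i$ depend only on the prefix of $w$ up to the $i$-th
decision point. So the state of $\cG$ reached after a prefix $u$ depends on
$u$ and not on $w$. These states form a stable set.
\end{pf}

Both conditions of Proposition~\ref{prop-fin} can be checked on the finite
automaton $\cG$. Every finite-valued transducer is effectively equivalent to
a finitely ambiguous word transducer~\cite{We}. We have proved:

\begin{thm}\label{th-fin}
Given a finitely ambiguous word transducer, or more generally a
finite-valued Boolean transducer, one can decide whether its series is
unambiguous and whether it is sequential.
\end{thm}

\section{From Matrix Monoids to the Linear Hull}\label{sec-hull}

This section is independent of the previous two. Let $(\alpha,\mu,\beta)$ be
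an automaton over $D$ with $n$ states.

A matrix $g\in D^{n\times n}$ is a {\em group element} if $\rk g^2=\rk g$.
It then lies in a subgroup of the multiplicative monoid $D^{n\times n}$. Its
identity $g^0$ and its inverse $g^{-1}$ in that subgroup are computable by
linear algebra. Let $M$ be the least monoid that contains $\mu(\Sigma)$ and
the inverse of each of its group elements. The elements of $M$ can be
enumerated.

\subsection{Neat matrices}

For a prime $p$, let $\Lambda_p$ be the ring of elements of $K$ that are
integral over $\Z_{(p)}$. Let $P$ be a point of size $d$ with integer
entries. An expression is {\em $p$-regular} at $P$ if its constants lie in
$\Lambda_p$ and every matrix to be inverted lies in
$\mathrm{GL}_d(\Lambda_p)$. It is then $p$-regular at every integer point
congruent to $P$ modulo $p$, with the same value modulo $p\Lambda_p$. An
expression defined at $P$ is $p$-regular there for all large $p$.

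For a group element $g$, put $\hat g=g+1-g^0$. This matrix is invertible,
and $g^k=\hat g^kg^0$ for $k\in\Z$. On each subgroup of $D^{n\times n}$, the
map $g\mapsto\hat g$ is a morphism.

\begin{defn}
A group element $g$ is {\em neat} if there are an odd prime $p$, an integer
point $P$, and expressions for the entries of $\hat g$ and $\hat g^{-1}$
that are $p$-regular at $P$, such that $\hat g(P)\equiv1$ modulo
$p\Lambda_p$.
\end{defn}

The name is borrowed from Borel's neat subgroups, and part $ii)$ below is
Skolem's $p$-adic method. By (F2), the neat elements of $M$ can be
enumerated.

\begin{lem}\label{lem-neat}
$i)$ Every finitely generated subgroup of $D^{n\times n}$ has a subgroup of
finite index whose elements are neat.
\\$ii)$ Let $g$ be neat and let $A,B$ be matrices over $D$ of suitable
sizes. Then $\rk(Ag^kB)$ takes its maximal value for all but finitely many
$k\in\Z$.
\end{lem}

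\begin{pf}
$i)$ Choose expressions for the entries of $\hat g^{\pm1}$, for each
generator $g$. Integer points are Zariski dense, so all these expressions
are defined at some integer point $P$, of size $d$. They are $p$-regular
there for some odd $p$. Evaluation and reduction give a morphism to the
finite group $\mathrm{GL}_{nd}(\Lambda_p/p\Lambda_p)$. Its kernel consists
of neat elements.

$ii)$ Let $p$ and $P$, of size $d$, witness that $g$ is neat. Let $r$ be the
maximal rank, reached at $k_0$. Consider the entries of $A$ and of $g^0B$,
and the elements that Lemma~\ref{lem-spec}$\,i)$ provides for $Ag^{k_0}B$.
For some $d'$, they are all defined on a nonempty open set of points of size
$dd'$. The integer points congruent to $P^{\oplus d'}$ modulo $p$ are dense,
so one of them, $P'$, lies in this set.

The matrix $\gamma=\hat g(P')$ is congruent to $1$ modulo $p\Lambda_p$.
Choose a minor of order $rdd'$ of $A(P')\,\gamma^k\,(g^0B)(P')$ that is
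nonzero for $k=k_0$. Embed $K$ in a finite extension of $\Q_p$. Since $p$ is
odd, $\gamma^k=\exp(k\log\gamma)$, so the minor is a power series in $k$
that converges on $\Z_p$. By Strassmann's theorem it has finitely many
zeros. For every other $k$, Lemma~\ref{lem-spec}$\,ii)$ gives
$\rk(Ag^kB)\geq r$.
\end{pf}

\subsection{Domination}

For a nonempty set $Y$ of matrices, let $\rk Y$ be the largest rank of its
elements. A {\em test} is a pair $(A,B)$ of matrices over $D$, with $n$
columns and $n$ rows respectively. An element $y$ of $Y\subseteq M$ is {\em
optimal} in $Y$ for this test if $\rk(AyB)=\rk(AYB)$.

\begin{defn}
Let $Y,Z$ be nonempty subsets of $M$. We say that $Z$ {\em dominates} $Y$,
and write $Y\dom Z$, if $\rk(AYB)\leq\rk(AZB)$ for every test. The set $Y$
is {\em irreducible} if, for any finitely many tests, some element is
optimal in $Y$ for all of them.
\end{defn}

Domination is a preorder that contains inclusion.

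\begin{lem}\label{lem-dom}
$i)$ If $Y\dom Y'$ and $Z\dom Z'$, then $YZ\dom Y'Z'$.
\\$ii)$ A product of irreducible sets is irreducible.
\\$iii)$ An irreducible set is dominated by the set of its elements that are
optimal for a given test.
\\$iv)$ If $Y\dom Z$, then $\alpha Y\subseteq\spn(\alpha Z)$. If $Y$ is
irreducible and $\alpha Y$ lies in a finite union of subspaces, then it lies
in one of them.
\end{lem}

\begin{pf}
$i)$ Use the tests $(A,zB)$ with $z\in Z$, and then $(Ay',B)$ with
$y'\in Y'$.

$ii)$ Let $y_iz_i$ be optimal in $YZ$ for the test $(A_i,B_i)$. Choose
$y\in Y$ optimal for all the $(A_i,z_iB_i)$, and then $z\in Z$ optimal for
all the $(A_iy,B_i)$. Then $yz$ is optimal for all the $(A_i,B_i)$.

$iii)$ For any other test, some element is optimal for both.

$iv)$ Each subspace of rows is the left kernel of a matrix $B$. It contains
$\alpha Y$ if and only if $\rk(\alpha YB)=0$. This gives the first claim.
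For the second, take an element that is optimal for the tests $(\alpha,B)$
of all the subspaces in the union.
\end{pf}

\begin{defn}
A {\em pattern} is a set $x_0g_1^{\Z}x_1\cdots g_l^{\Z}x_l$, with $l\geq0$,
$x_i,g_i\in M$ and each $g_i$ neat. A subset of $M$ is {\em good} if it is
irreducible and each of its nonempty finite subsets is dominated by a
pattern.
\end{defn}

Patterns can be enumerated, and a product of patterns is a pattern. They are
irreducible by Lemmas~\ref{lem-neat} and~\ref{lem-dom}. Singletons are good,
and a product of good sets is good.

Let $e\in M$ be idempotent, and let $G=\{x\in eMe\mid\rk x=\rk e\}$. The
elements of $G$ have the same row space and column space as $e$. By the
definition of $M$, the set $G$ is thus a group with identity $e$. The
following subset plays the part of the identity component of an algebraic
group:
\[
G^\circ=\{x\in G\mid\{e,x\}\text{ is dominated by a pattern}\}.
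\]

\begin{lem}\label{lem-group}
The set $G^\circ$ is a normal subgroup of $G$, and its cosets are good. The
group $G/G^\circ$ is locally finite. A good set meets $G$ in at most one
coset.
\end{lem}

\begin{pf}
Let $x_1,\dots,x_l\in G^\circ$, with patterns $\Pi_i$ dominating
$\{e,x_i\}$. The pattern $\Pi_1\cdots\Pi_l$ dominates
$\{e,x_1\}\cdots\{e,x_l\}$, which contains $e$, each $x_i$, and
$x_1\cdots x_l$. So $G^\circ$ is closed under products, and its finite
subsets are dominated by patterns.

If a pattern $\Pi$ dominates $\{x,y\}\subseteq G$, then $x^{-1}\Pi$
dominates $\{e,x^{-1}y\}$, so $x^{-1}y\in G^\circ$. This proves the last
assertion. With $y=e$, it shows that $G^\circ$ is closed under inverses.
Conjugating patterns shows that it is normal. A neat $g\in G$ belongs to
$G^\circ$, because $g^\Z$ contains $e$ and $g$. So $G/G^\circ$ is locally
finite by Lemma~\ref{lem-neat}$\,i)$.

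It remains to prove that $G^\circ$ is irreducible, since a coset is its
product with a singleton. Given $l$ tests, let $x_i$ be optimal in $G^\circ$
for the $i$-th one. Take a pattern $\Pi$ that dominates
$\{e,x_1,\dots,x_l\}$. The pattern $e\Pi e$ also dominates this set. Choose
$y\in e\Pi e$ optimal for the given tests and for the test $(1,1)$. Then
$\rk y=\rk e$, so $y\in G$. As $\{e,y\}\dom e\Pi e$, we have $y\in G^\circ$.
On the $i$-th test, $y$ gives a rank at least as large as $x_i$ does.
\end{pf}

\subsection{A finiteness property}

Good sets form a monoid under product. We use the usual notation for
products and stars of families in this monoid. Write $\cF\dom\cF'$ if each
member of $\cF$ is dominated by a member of $\cF'$. By
Lemma~\ref{lem-dom}$\,i)$, this relation is compatible with products and
stars. A family is {\em bounded} if it is dominated in this sense by a
finite family of good sets. Finite unions and products of bounded families
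are bounded.

\begin{prop}\label{prop-bounded}
If $\cC$ is a finite family of good sets, then $\cC^*$ is bounded.
\end{prop}

\begin{pf}
We argue by induction on an upper bound $r$ for the ranks of the members of
$\cC$ and, for fixed $r$, on the size of $\cC$. If $r<0$ then $\cC$ is
empty, and the empty family is trivial. Let $C\in\cC$. By induction,
$(\cC\setminus\{C\})^*$ is dominated by a finite family $\cY$. Then
$\cC^*\dom\cY(C\cY)^*$, and it suffices to bound $(C\cY)^*$.

\medskip
\noindent$\bullet$ Suppose that $\rk(CYC)<r$ for all $Y\in\cY$. Then the
members of $(C\cY)^2$ have rank less than $r$. By induction $((C\cY)^2)^*$
is bounded, and so is $(C\cY)^*$.

\medskip
\noindent$\bullet$ Otherwise, $\rk(c_1yc_2)=r$ for some $c_1,c_2\in C$ and
$y\in M$. Since $C$ is irreducible, there is $c\in C$ with
$\rk(c_1yc)=\rk(cyc_2)=r$. Put $z=ycy$. Then $\rk z\leq r$, and
$\rk(c_1zc_2)=r$ by~(\ref{eq-frob}). By irreducibility again, there is
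$x\in C$ with $\rk(xz)=\rk(zx)=r$. Two more uses of~(\ref{eq-frob}) give
$\rk(xzx)=r$ and $\rk(xzxz)=r$.

So $xz$ is a group element. Let $e=(xz)^0$, and let $G$ and $G^\circ$ be as
above. The matrices $z$, $xz$ and $e$ have the same row space, so $ze=z$.
Thus $eCz$ is a good subset of $eMe$, and it contains $xz$.

Let $C'=\{c\in C\mid\rk(ecz)=r\}$. By Lemma~\ref{lem-dom}$\,iii)$ we have
$C\dom C'$. For $c\in C'$, the matrix $h=ecz$ belongs to $G$. By
Lemma~\ref{lem-group} it lies in the coset of $xz$. Let $H$ be the inverse
of that coset. We claim that
\[
c=c\,z\,h^{-1}c .
\]
Both sides become $ec$ when multiplied on the left by $e$. Their columns lie
in the column space of $c$, on which $e$ is injective because
$\rk(ec)=\rk c=r$. This proves the claim, and so $C\dom CzHC$. For $l\geq1$
we obtain
\[
(C\cY)^l\dom Cz\;\cE^{\,l-1}\,HC\cY,\qquad\text{where }\cE=HC\cY Cz .
\]
It therefore suffices to bound $\cE^*$.

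The family $\cE$ is finite, and its members are good subsets of $eMe$. Let
$\cE_1$ consist of those of rank $r$, and $\cE_0$ of the others. A member
$E$ of $\cE_1$ is dominated by $E\cap G$, hence by a coset of $G^\circ$.
These finitely many cosets generate a finite subgroup of $G/G^\circ$. So
$\cE_1^*$ is dominated by a finite family $\cB$ of good sets, and
\[
\cE^*=\cE_1^*(\cE_0\cE_1^*)^*\dom\cB(\cE_0\cB)^*.
\]
The members of the finite family $\cE_0\cB$ have rank less than $r$. The
induction hypothesis concludes.
\end{pf}

\subsection{The linear hull}

Call a subset of $D^{1\times n}$ {\em closed} if it is a finite union of
subspaces. Since $K$ is infinite, a subspace contained in such a union lies
in one of its members. A proper closed subset of a subspace is a finite
union of subspaces of smaller dimension. By induction on the dimension,
descending chains of closed sets stabilize.

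There is thus a least closed set $\cH$ that contains $\alpha\mu(\Sigma^*)$.
Following~\cite{BS21}, we call it the {\em left hull}, and we call its
maximal subspaces its {\em components}. The {\em right hull} is defined in
the same way from $\mu(\Sigma^*)\beta$.

\begin{lem}\label{lem-inv}
We have $\cH M\subseteq\cH$, and $\spn(\alpha\Pi)\subseteq\cH$ for every
pattern $\Pi$.
\end{lem}

\begin{pf}
For a letter $a$, the set $\{v\mid v\mu(a)\in\cH\}$ is closed and contains
$\alpha\mu(\Sigma^*)$. So $\cH\mu(a)\subseteq\cH$. Let $g$ be a group
element with $\cH g\subseteq\cH$. The closed sets $\cH g^l$ decrease, so
$\cH g^l=\cH g^{l+1}$ for some $l\geq1$. Multiplying by $g^{-l}$ and by
$g^{-l-1}$ gives $\cH g^{-1}=\cH g^0=\cH g\subseteq\cH$. This proves the
first claim. The second follows from Lemma~\ref{lem-dom}$\,iv)$.
\end{pf}

\begin{cor}\label{cor-hull}
The left and right hulls of an automaton over $D$ are computable.
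\end{cor}

\begin{pf}
Apply Proposition~\ref{prop-bounded} to the singletons $\{\mu(a)\}$. There
are good sets $Y_1,\dots,Y_l$ such that each $\{\mu(w)\}$ is dominated by
one of them. The space $\spn(\alpha Y_i)$ is already spanned by a finite
subset of $Y_i$, which is dominated by a pattern $\Pi_i$. By
Lemma~\ref{lem-dom}$\,iv)$, the spaces $\spn(\alpha\Pi_i)$ cover
$\alpha\mu(\Sigma^*)$. By Lemma~\ref{lem-inv}, their union is $\cH$.

The space $\spn(\alpha\Pi)$ can be computed from left to right. Indeed, for
a subspace $U$, the span of $Ug^{\Z}$ is $W=Ug+\dots+Ug^n$. To see this,
note that $Wg\subseteq W$ and that $g$ acts bijectively on its row space,
which contains $W$; hence $Wg=W=Wg^{-1}$.

Now enumerate the patterns, and let $\cH'$ be the union of the spaces
$\spn(\alpha\Pi)$ found so far. Stop when $\alpha\in\cH'$ and
$\cH'\mu(a)\subseteq\cH'$ for every letter $a$. These conditions are
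decidable. We always have $\cH'\subseteq\cH$, and the conditions imply
$\cH\subseteq\cH'$. They hold once $\Pi_1,\dots,\Pi_l$ have appeared. The
right hull is treated symmetrically.
\end{pf}

\section{The Decidability Result}

We now read unambiguity and sequentiality off the two hulls. The hulls are
defined over $D$, whereas the automata we look for must have their weights
in $R$. The next lemma makes the passage.

\begin{lem}\label{lem-desc}
Let $J$ be any set, and let $\ell$ be a left subspace of $D^J$ of dimension
at most one. Then $\ell\cap R^J=Rs$ for some $s$.
\end{lem}

\begin{pf}
Say that a matrix over $R$ {\em splits} if it is the product of a column and
a row over $R$. We first show that a $2\times2$ matrix $X$ of rank one
splits. For $R=\poly$ this is (F3).

For $R=\rat$, write $X=A(1-C)^{-1}B$ with polynomial matrices $A,B,C$, where
$C$ has size $l$ and no constant term. The polynomial matrix
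$\left(\begin{smallmatrix}1-C&B\\-A&0\end{smallmatrix}\right)$ is equivalent
over $R$ to $1_l\oplus X$, so it has rank $l+1$. By (F3),
\[
\begin{pmatrix}1_l&0\\0&X\end{pmatrix}
=\begin{pmatrix}P_1\\P_2\end{pmatrix}\begin{pmatrix}Q_1&Q_2\end{pmatrix}
\]
over $R$, with inner size $l+1$. The matrix $E=1-Q_1P_1$ is idempotent, and
its constant term has rank one. Since $R$ is a local ring, $E$ is conjugate
to $\mathrm{diag}(1,0,\dots,0)$. As $P_2Q_1=0$, we have $X=P_2EQ_2$, which
splits.

For $r\in R\setminus\{0\}$, let $\nu(r)$ be the degree of $r$ if $R=\poly$,
and the least degree of a term of $r$ if $R=\rat$. Then
$\nu(rr')=\nu(r)+\nu(r')$, and $\nu(r)=0$ only for units.

Assume that all $2\times J$ matrices of rank one split, and that
$\ell\cap R^J\neq0$. Fix a coordinate $j$ that does not vanish on $\ell$,
and choose a nonzero $s\in\ell\cap R^J$ with $\nu(s_j)$ minimal. For
$s'\in\ell\cap R^J$ we can write $s=rt$ and $s'=r't$, with $r,r'\in R$ and
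$t\in R^J$. Then $t\in\ell$, so $r$ is a unit by minimality, and $s'\in Rs$.

This proves the lemma for $|J|=2$ and, by symmetry, for right subspaces of
$D^{2\times1}$. For arbitrary $J$, the columns of a $2\times J$ matrix of
rank one are therefore right $R$-multiples of a single column over $R$. So
the matrix splits, and the previous paragraph applies.
\end{pf}

Let $(\alpha,\mu,\beta)$ be an automaton over $R$ that recognizes $S$. Let
$U_i$ be the components of its left hull and $V_j$ those of its right hull,
and put $V=\sum_jV_j$. For a space of rows $U'$ and a space of columns $V'$,
let $\rk(U',V')$ be the rank of the pairing $(u,v)\mapsto uv$ on
$U'\times V'$.

The second criterion below is that of~\cite{BS21}, carried over to $R$. The
first is akin to the Hankel property of rational functions~\cite{RS}, and is
proved by building a bimachine.

\begin{prop}\label{prop-char}
The series $S$ is unambiguous if and only if $\rk(U_i,V_j)\leq1$ for all
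$i,j$. It is sequential if and only if $\rk(U_i,V)\leq1$ for all $i$.
\end{prop}

\begin{pf}
Let $(\alpha',\mu',\beta')$ be unambiguous and recognize $S$. Partition the
words $u$ according to the support of the vector $\alpha'\mu'(u)$, and the
words $v$ according to the support of $\mu'(v)\beta'$. Let $L$ and $L'$ be
classes of these two finite partitions. By unambiguity the two supports
share at most one state, so the matrix $(S(uv))_{u\in L,\,v\in L'}$ has rank
at most one. Its rank is that of the pairing between $\spn(\alpha\mu(L))$
and $\spn(\mu(L')\beta)$. The spaces of the first kind cover the left hull,
so each $U_i$ lies in one of them. Likewise each $V_j$ lies in a space of
the second kind. Hence $\rk(U_i,V_j)\leq1$. If the automaton is sequential,
the support of $\alpha'\mu'(u)$ has at most one element, and we may take
$L'=\Sigma^*$.

Conversely, suppose that $\rk(U_i,V_j)\leq1$ for all $i,j$. Choose indices
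$i_0$, $j_0$ and, for each letter $a$, indices $i\cdot a$, $a\cdot j$ such
that
\[
\alpha\in U_{i_0},\quad U_i\mu(a)\subseteq U_{i\cdot a},\quad
\beta\in V_{j_0},\quad\mu(a)V_j\subseteq V_{a\cdot j}.
\]
Extend both actions to words. Put $L_i=\{u\mid i_0\cdot u=i\}$ and
$L'_j=\{v\mid v\cdot j_0=j\}$. Let $\ell_{i,j}\subseteq D^{L'_j}$ be the left
span of the maps $v\mapsto S(uv)$, for $u\in L_i$. It has dimension at most
one. By Lemma~\ref{lem-desc}, its elements with values in $R$ are the left
$R$-multiples of some $s_{i,j}$. We define an automaton over $R$ whose
states are the pairs $(i,j)$.
\begin{itemize}
\item[--] The restriction of $S$ to $L'_j$ belongs to $\ell_{i_0,j}$, so it
equals $rs_{i_0,j}$ for some $r\in R$. Give $(i_0,j)$ the ingoing weight
$r$.
\item[--] The map $v\mapsto s_{i,a\cdot j}(av)$ on $L'_j$ belongs to
$\ell_{i\cdot a,j}$ and has values in $R$. So it equals $rs_{i\cdot a,j}$
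for some $r\in R$. Give the $a$-transition from $(i,a\cdot j)$ to
$(i\cdot a,j)$ the weight $r$.
\item[--] Give $(i,j_0)$ the outgoing weight $s_{i,j_0}(\varepsilon)$, where
$\varepsilon$ is the empty word.
\end{itemize}
All other weights are zero. A successful path labelled $w$ must be in the
state $(i_0\cdot u,\,v\cdot j_0)$ at each factorization $w=uv$, so the
automaton is unambiguous. Along this sequence of states, the product of the
weights up to the end of $u$, multiplied by
$s_{i_0\cdot u,\,v\cdot j_0}(v)$, is always $S(w)$. So the automaton
recognizes $S$.

If $\rk(U_i,V)\leq1$ for all $i$, carry out the same construction with the
single space $V$ in place of the $V_j$. The resulting automaton is
sequential.
\end{pf}

Together with Corollary~\ref{cor-hull}, this gives our main result.

\begin{thm}\label{th-main}
Let $K$ be a number field, and let $R$ be $\poly$ or $\rat$. Given any
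automaton over $R$, one can decide whether its series is unambiguous and
whether it is sequential. When the answer is positive, an equivalent
automaton over $R$ of that kind can be computed.
\end{thm}

The algorithm computes the two hulls (Corollary~\ref{cor-hull}) and checks
the ranks in Proposition~\ref{prop-char}. If the answer is positive, it
enumerates the unambiguous, or the sequential, automata over $R$ until it
finds an equivalent one. Equivalence is tested as in~\cite{HK}: by linear
algebra over $D$, two automata with $n$ and $n'$ states are equivalent if
they agree on the words of length less than $n+n'$.

\begin{thebibliography}{99}
\bibitem{AM} C.~Allauzen and M.~Mohri. Finitely subsequential transducers.
{\em Int. J. Found. Comput. Sci.} 14, 2003.
\bibitem{AAS1} S.~Almagor, G.~Arbel and S.~Sheinvald. Determinization of
min-plus weighted automata is decidable. arXiv:2503.23826.
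\bibitem{AAS2} S.~Almagor, G.~Arbel and S.~Sheinvald. Unambiguisability and
register minimisation of min-plus models. {\em ICALP}, 2026.
arXiv:2512.09484.
\bibitem{Am} S.~A. Amitsur. Rational identities and applications to algebra
and geometry. {\em J. Algebra} 3, 1966.
\bibitem{BS21} J.~P. Bell and D.~Smertnig. Noncommutative rational P\'olya
series. {\em Selecta Math.} 27, 2021.
\bibitem{BS23} J.~P. Bell and D.~Smertnig. Computing the linear hull:
Deciding Deterministic? and Unambiguous? for weighted automata over fields.
{\em LICS}, 2023. arXiv:2209.02260.
\bibitem{Ch} C.~Choffrut. Une caract\'erisation des fonctions
s\'equentielles et des fonctions sous-s\'equentielles en tant que relations
rationnelles. {\em Theoret. Comput. Sci.} 5, 1977.
\bibitem{Co73} P.~M. Cohn. The word problem for free fields. {\em J.
Symbolic Logic} 38, 1973; correction and addendum, 40, 1975.
\bibitem{Co06} P.~M. Cohn. {\em Free Ideal Rings and Localization in General
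Rings}. Cambridge University Press, 2006.
\bibitem{DJK} H.~Derksen, E.~Jeandel and P.~Koiran. Quantum automata and
algebraic groups. {\em J. Symbolic Comput.} 39, 2005.
\bibitem{FJLW} E.~Filiot, I.~Jecker, C.~L\"oding and S.~Winter. On
equivalence and uniformisation problems for finite transducers. {\em ICALP},
2016. arXiv:1602.08565.
\bibitem{FR} P.~C. Fischer and A.~L. Rosenberg. Multitape one-way nonwriting
automata. {\em J. Comput. System Sci.} 2, 1968.
\bibitem{GGOW} A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson. Operator
scaling: theory and applications. {\em Found. Comput. Math.} 20, 2020.
\bibitem{GLSW} R.~Guttenberg, N.~Lhote, M.~Shirmohammadi and J.~Worrell.
Deciding determinizability and unambiguizability of $\Q$-weighted automata
in polynomial space. arXiv:2612.22120.
\bibitem{HK} T.~Harju and J.~Karhum\"aki. The equivalence problem of
multitape finite automata. {\em Theoret. Comput. Sci.} 78, 1991.
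\bibitem{HKT} M.~Holtmann, \L.~Kaiser and W.~Thomas. Degrees of lookahead in
regular infinite games. {\em Log. Methods Comput. Sci.} 8, 2012.
\bibitem{HOPW} E.~Hrushovski, J.~Ouaknine, A.~Pouly and J.~Worrell.
Polynomial invariants for affine programs. {\em LICS}, 2018.
arXiv:1802.01810.
\bibitem{Ib} O.~H. Ibarra. The unsolvability of the equivalence problem for
$\varepsilon$-free NGSM's with unary input (output) alphabet and
applications. {\em SIAM J. Comput.} 7, 1978.
\bibitem{JF} I.~Jecker and E.~Filiot. Multi-sequential word relations. {\em
Int. J. Found. Comput. Sci.} 29, 2018. arXiv:1504.03864.
\bibitem{KV} D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov. Noncommutative
rational functions, their difference-differential calculus and realizations.
arXiv:1003.0695.
\bibitem{KL} J.~Karhum\"aki and L.~P. Lisovik. The equivalence problem of
finite substitutions on $ab^*c$, with applications. {\em Int. J. Found.
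Comput. Sci.} 14, 2003.
\bibitem{KLMP} I.~Klimann, S.~Lombardy, J.~Mairesse and C.~Prieur. Deciding
unambiguity and sequentiality from a finitely ambiguous max-plus automaton.
{\em Theoret. Comput. Sci.} 327, 2004. arXiv:0709.4117.
\bibitem{LS} S.~Lombardy and J.~Sakarovitch. Sequential? {\em Theoret.
Comput. Sci.} 356, 2006.
\bibitem{Mo} M.~Mohri. Finite-state transducers in language and speech
processing. {\em Comput. Linguist.} 23, 1997.
\bibitem{RS} C.~Reutenauer and M.-P. Sch\"utzenberger. Minimization of
rational word functions. {\em SIAM J. Comput.} 20, 1991.
\bibitem{We} A.~Weber. Decomposing finite-valued transducers and deciding
their equivalence. {\em SIAM J. Comput.} 22, 1993.
\end{thebibliography}

\end{document}
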